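\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\id}{\mathbf{1}}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title{\bf Optimal Monitoring of Object-valued Time Series under Interlaced Mixing: A Squared-Logarithm Law for the Detection Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how quickly a change in the marginal distribution of an object-valued time series can be detected under interlaced $\rho$-mixing. For a historical sample of size $n$ and a change of size $\delta$ at time $k^*\ge n$, put $L=\log(e+k^*\delta^2)+\log\log(ek^*/n)$. If the interlaced maximal correlation is at most $e^{-\ell}$ with $\ell\ge1$, the minimax delay has order $\delta^{-2}(L+L^2/\ell)$. If the series is only known to be mixing, the order is $\delta^{-2}L^2$. For fixed changes, no subexponential mixing rate restores the logarithmic delay available for independent data. We construct a tuning-free open-end procedure that attains the order $\delta^{-2}L^2$ and speeds up by itself when the dependence is weaker. It uses pairwise distances only, and it controls false alarms asymptotically in every separable metric space, with no mixing rate or nondegeneracy condition. The results rest on a moment inequality for interlaced-mixing sums in normed spaces. We show that its best constant has order $\sqrt p+p/\sqrt\ell$, which gives a sharp exponential inequality without any mixing rate.
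\end{abstract}

\section{Introduction}

Streams of distributions, networks, covariance matrices and shapes are naturally modeled as time series in a metric space. In the monitoring framework of \citet{chu}, a stable historical sample of size $n$ is available, further observations arrive one at a time, and an alarm should follow a change in their distribution as closely as possible; see \citet{aue} for a review. Once false alarms are under control, the main question is how long one has to wait. The answer depends on the size $\delta$ of the change, on its time $k^*$, and on the serial dependence.

Retrospective change-point tests for random objects were developed by \citet{chen} and \citet{dubey} for independent data and by \citet{zzs} for time series. Our starting point is the online procedure of \citet{zks}. They embed a metric space of negative type in a reproducing kernel Hilbert space (RKHS), project, and self-normalize. This gives a pivotal limit under interlaced $\rho$-mixing, a summability condition on pairwise mixing coefficients, and a nondegeneracy condition. Their detection boundary is $n^{-1/2}$ or $n^{-1/4}$, depending on the direction of the change, and a power enhancement brings the latter close to $n^{-1/2}$. They leave two problems open: changes with $k^*/n\to\infty$, and the choice of weights that minimize the delay subject to false-alarm control.

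For independent data and fixed changes, the optimal delay is logarithmic in $k^*$ \citep{yu}; see \citet{kalinke} for kernel methods. For time series, the weights of \citet{kutta} give delays bounded by a small power of $n$ when $k^*=O(n)$. \citet{boniece} obtain a small power of $k^*$ for $L^p$-$m$-approximable series in metric spaces. \citet{bastian} reach a logarithmic delay in Banach spaces, assuming sub-Gaussian partial sums and a Gaussian approximation with a polynomial rate. Under interlaced mixing, the standard tools are the moment inequalities of \citet{bradley92}, \citet{bryc}, \citet{pelgut} and \citet{utev}. The delay is governed by the growth of their constants with the order of the moment. We know of no earlier result that identifies this growth.

We identify it, and use it to find the best order of delay over all stopping times, for early and late changes alike. The results have four main features. First, Theorem~\ref{th:moment} shows that interlaced mixing alone yields an exponential inequality in any normed space. The tails are exponential rather than Gaussian, and this is sharp. Second, Theorem~\ref{th:minimax} gives the minimax delay. The logarithm of the independent case is replaced by its square, and for late changes the factor $\sqrt{\log\log(k^*/n)}$ in the detection boundary becomes $\log\log(k^*/n)$. Third, Theorems~\ref{th:null} and~\ref{th:delay} show that these orders are attained with no knowledge of the dependence. Our procedure compares a lower quantile of recent block distances with the historical record of an upper quantile. It detects changes of order $n^{-1/2}$ in every RKHS direction when $k^*=O(n)$. Fourth, negative type is unnecessary for fixed changes, which are detected with delay $O_p(\log^2k^*)$ in every separable metric space.

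Section~\ref{sec:method} presents the inequality, the procedure and its theory. Section~\ref{sec:opt} establishes optimality, and Section~\ref{sec:conc} concludes. All proofs are in the supplementary material that follows the conclusion.

We write $[m]=\{1,\dots,m\}$ and $|Y|_p=(\E\|Y\|^p)^{1/p}$, and $\varepsilon_x$ denotes the point mass at $x$. Intervals of time are intervals of integers. The letters $c,C$ denote positive constants that may change from line to line. They are absolute unless stated otherwise.

\section{Open-End Monitoring: Methodology and Theory}\label{sec:method}

Section~\ref{sec:prelim} contains the probabilistic results. The procedure is defined in Section~\ref{sec:setup} and analyzed in Section~\ref{sec:theory}.

\subsection{Preliminary Results}\label{sec:prelim}

For $\sigma$-fields $\mathcal A,\mathcal B$, let $\rho(\mathcal A,\mathcal B)$ be the supremum of the correlations between real, square-integrable variables measurable with respect to $\mathcal A$ and $\mathcal B$. The \emph{interlaced correlation} of a finite family $Y_1,\dots,Y_m$ is
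\[
\max_{A\subset[m]}\rho\big(\sigma(Y_i:i\in A),\sigma(Y_i:i\notin A)\big).
\]
For a series $\{X_t\}_{t\in\Z}$ and an integer $g\ge1$, put
\[
\rho(g)=\sup\big\{\rho\big(\sigma(X_t:t\in I),\sigma(X_t:t\in J)\big):I,J\subset\Z,\ \operatorname{dist}(I,J)\ge g\big\}.
\]
This is the coefficient used by \citet{zks}, written $\rho^*$ in \citet{bradley05}.

\begin{theorem}\label{th:moment}
Let $p\ge2$.
\begin{enumerate}
\item[(a)] Let $Y_1,\dots,Y_m$ be random elements of a separable normed space with interlaced correlation at most $\rho=e^{-\ell}$, where $0<\ell\le\infty$. Put $S_A=\sum_{i\in A}Y_i$, $S=S_{[m]}$, $M=\max_{A}\E\|S_A\|$ and $V=\sum_i\|Y_i\|^2$. Then
\begin{equation}\label{eq:moment}
|S|_p\le C\left\{\frac{M}{1-\rho}+\Big(\sqrt p+\frac p{\sqrt\ell}\Big)\big|V^{1/2}\big|_p\right\}.
\end{equation}
\item[(b)] For every $\ell\ge1$ there is a centered, strictly stationary, two-valued sequence with $|Y_t|\le1$ and $\rho(1)\le e^{-\ell}$ such that $|S|_p\ge c(\sqrt p+p/\sqrt\ell)\sqrt m$ for arbitrarily large $m$.
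\end{enumerate}
\end{theorem}

For centered elements of a Hilbert space, $M$ is controlled by the inequality
\begin{equation}\label{eq:bradley}
\E\|S_A\|^2\le\frac{1+\rho}{1-\rho}\sum_{i\in A}\E\|Y_i\|^2
\end{equation}
of \citet{bradley92}, applied coordinatewise. The factor is below $3$ when $\ell\ge1$. If in addition $\|Y_i\|\le1$, Markov's inequality turns \eqref{eq:moment} into
\[
\Pb(\|S\|>x\sqrt m)\le C\exp\big\{-c\min(x^2,x\sqrt\ell)\big\},\qquad x>0.
\]
This bound is free of dimension and needs neither stationarity nor decay of the coefficients.

A threshold based on \eqref{eq:moment} would require knowledge of $\ell$. The next result avoids this by bounding one tail probability by a small multiple of another.

\begin{lemma}\label{lem:runs}
Let $s\ge6$, and let $J$ be the sum of $5s$ indicators with interlaced correlation at most $\rho$. If $\rho+\Pb(J\ge s)\le e^{-42}$, then
\[
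\Pb(J\ge4s)\le e^{-4\sqrt s}\,\Pb(J\ge s).
\]
\end{lemma}

\subsection{Problem Setup and Monitoring Statistic}\label{sec:setup}

Let $(\X,d)$ be a separable metric space, and let $\{X_t^{(1)}\}$ and $\{X_t^{(2)}\}$ be strictly stationary $\X$-valued series with marginal distributions $P$ and $Q$. We observe $X_t=X_t^{(1)}$ for $1\le t\le k^*$ and $X_t=X_t^{(2)}$ for $t>k^*$, where $k^*\ge n\ge3$. The null hypothesis $H_0$ is $k^*=\infty$. Under the alternative, $k^*<\infty$ and $P\ne Q$. The size of the change is $\delta=\|P-Q\|$, in one of two norms.
\begin{enumerate}
\item[(K)] The space has negative type, and $\|P-Q\|$ is the RKHS distance between the mean embeddings for the kernel $e^{-d}$, or for any other kernel of \citet{zks} scaled to equal one on the diagonal.
\item[(W)] The space is arbitrary, and $\|P-Q\|$ is the $1$-Wasserstein distance for the metric $\min(d,1)$.
\end{enumerate}
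Both are norms on signed measures of total mass zero, and both distances are at most $2$. Between empirical measures, both are computed from pairwise distances.

\paragraph{Block scores.}
Fix integers $s,b\ge1$ and put $w=10sb$. A \emph{segment} is an interval of length $w$. Cut it into $10s$ intervals of length $b$, and call the $5s$ even-numbered ones its \emph{blocks}. The \emph{frame} ending at $k$ is $(k-3w,k]$, which consists of three segments. For $l\in[5s]$, the \emph{score} $D_l(k)$ is the distance between the empirical distributions on the $l$th block of the first segment and on the $l$th block of the third. Block two-sample statistics also underlie the scan of \citet{li}. Define
\[
D^+(k)=\text{the $s$th largest score},\qquad D^-(k)=\text{the $4s$th largest score}.
\]

\paragraph{Stopping rule.}
Let $\gamma\in(0,1)$ be the nominal level. For each \emph{epoch} $\nu\ge1$ and \emph{resolution} $j\ge1$, set
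\[
N=N_\nu=2^{\nu-1}n,\quad R=2^j,\quad
s=\Big\lceil2\log\frac{17}\gamma+\{2+\log(\nu j)\}^2\Big\rceil,\quad
b=\Big\lfloor\frac N{40sR}\Big\rfloor .
\]
Call $(\nu,j)$ \emph{active} if $b\ge\sqrt{\log n}$. For an active pair,
\begin{equation}\label{eq:w}
N/(8R)\le w\le N/(4R).
\end{equation}
The role of the self-normalizer is played by the record
\[
W_{\nu j}=\max_{r\in[R]}D^+(3wr)
\]
over $R$ disjoint \emph{reference frames} in $[1,N]$. The \emph{monitored frames} end at $N+iw$, $i\in[9R]$. The alarm time is
\[
\tau_n=\inf\big\{N+iw:\ (\nu,j)\text{ active},\ i\in[9R],\ D^-(N+iw)>W_{\nu j}\big\}.
\]
The only input is $\gamma$, and no critical value is simulated. One epoch needs $O(\sum_jRsb^2)=O(N^2)$ distance evaluations, so monitoring through time $k$ needs $O(k^2)$.

\paragraph{Role of the two quantiles.}
A new value of $D^+$ beats the record with probability roughly $1/R$, whatever the distribution of the scores. That is too large to sum over frames, resolutions and epochs. By Lemma~\ref{lem:runs}, replacing the new value by $D^-$ gains a factor exponentially small in $\sqrt s$, which makes the sum finite. The record itself follows the actual tails of the series, so the procedure pays for heavy tails only when they are present.

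\subsection{Theoretical Properties under the Null and Alternative}\label{sec:theory}

For a nondecreasing function $\ell:\{1,2,\dots\}\to[0,\infty]$, let $\M(\ell)$ be the class of strictly stationary $\X$-valued series with $\rho(g)\le e^{-\ell(g)}$ for all $g$.

\begin{assumption}\label{ass}
Each of $\{X_t^{(1)}\}$ and $\{X_t^{(2)}\}$ belongs to $\M(\ell)$, and $g_0=\min\{g:\ell(g)\ge1\}$ is finite.
\end{assumption}

The two series may be coupled in any way. Any two series with $\rho(g)\to0$ satisfy the assumption for some $\ell$ tending to infinity.

\begin{theorem}\label{th:null}
Suppose $\ell(g)\to\infty$, however slowly. Under $H_0$, in cases (K) and (W),
\[
\limsup_{n\to\infty}\ \sup_{\M(\ell)}\Pb(\tau_n<\infty)\le\gamma .
\]
\end{theorem}

For real $x>0$ write $\bar\ell(x)=\ell(\max\{g_0,\lfloor x\rfloor\})$, and define
\begin{gather*}
\Lambda=\log\log(ek^*/n),\qquad L=L(k^*,\delta)=\log(e+k^*\delta^2)+\Lambda,\\
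T_0=\frac1{\delta^2}\Big\{L+\frac{L^2}{\bar\ell(\delta^{-2}L^{-5})}\Big\},\qquad T=T_0+\frac{\Lambda^2}{\delta^2}.
\end{gather*}
Note that $T\le3L^2/\delta^2$ for every $\ell$.

\begin{theorem}\label{th:delay}
Suppose Assumption~\ref{ass} holds and let $\beta\in(0,1)$. There is a constant $C=C(\gamma,\beta,g_0)$ with the following properties.
\begin{enumerate}
\item[(a)] In case (K), $\Pb(\tau_n\le k^*+CT)\ge1-\beta$ for all $n\ge3$, $\delta>0$ and $k^*\ge\max(n,CT)$.
\item[(b)] In case (W), the same holds for all $n\ge n_0(P,Q,g_0)$, with $\ell(g_0)$ in place of $\bar\ell(\delta^{-2}L^{-5})$.
\end{enumerate}
\end{theorem}

The event $\{\tau_n\le k^*\}$ involves only the first series, so Theorem~\ref{th:null} also controls premature alarms. In case (K), the condition $k^*\ge CT$ holds as soon as
\begin{equation}\label{eq:boundary}
\delta\sqrt{k^*}\ge C'\{1+\log\log(ek^*/n)\}
\end{equation}
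for a suitable $C'=C'(\gamma,\beta,g_0)$. This is the $n^{-1/2}$ boundary when $k^*=O(n)$, and it admits much smaller changes when $k^*$ is late.

\begin{remark}
For $q$-dependent series one can take $g_0=q+1$ and $\ell(g_0)=\infty$. The same stopping time then detects a fixed change with delay $O_p(\log k^*)$. Validity over all mixing series therefore costs nothing in order when the data are in fact independent or finitely dependent and the change is fixed.
\end{remark}

\section{Optimal Detection Delay}\label{sec:opt}

We now compare $\tau_n$ with arbitrary stopping times. Part (a) below shows that the term $\Lambda^2$ can be dropped when $\ell$ is known. Part (b) is a lower bound. It holds even for a procedure that knows the laws of both series and lacks only the change time.

\begin{theorem}\label{th:minimax}
Consider case (K), and let $\ell$ be nondecreasing with $\ell(1)\ge1$.
\begin{enumerate}
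\item[(a)] For every $n$ there is a distance-based stopping time $\tau$, depending on $\ell$ and $\gamma$, with $\Pb(\tau<\infty)\le\gamma$ under $H_0$ throughout $\M(\ell)$. Under Assumption~\ref{ass}, it satisfies $\Pb(\tau\le k^*+CT_0)\ge1-\beta$ whenever $k^*\ge\max(n,CT_0)$, where $C=C(\gamma,\beta)$.
\item[(b)] Fix $x_0\ne x_1$ in $\X$ and put $\delta_0=\|\varepsilon_{x_0}-\varepsilon_{x_1}\|$. There are a pre-change series and, for each $0<\delta\le\delta_0/25$, a post-change series with $\|P-Q\|=\delta$, all with values in $\{x_0,x_1\}$, such that the following holds. Each pair is jointly stationary with joint coefficient $\rho(g)\le e^{-\ell(g)}$. For every $n$ and every stopping time $\tau$ there is a set $\mathcal N\subset\{2,3,\dots\}$ with $\sum_{\nu\in\mathcal N}1/\nu\le2$ such that, for $\nu\notin\mathcal N$, $N=N_\nu$ and $L=L(N,\delta)\ge C$,
\[
\frac1N\sum_{k^*=N}^{2N-1}\Pb_{k^*}(k^*<\tau\le k^*+m)\le\frac12
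\]
for every integer $1\le m\le N/2$ with
\begin{equation}\label{eq:lower}
m\le\frac c{\delta^2}\Big\{L+\frac{L^2}{\ell(12m)}\Big\}.
\end{equation}
Here $\Pb_{k^*}$ is the law with change time $k^*$, and $c,C$ depend only on $\delta_0$.
\end{enumerate}
\end{theorem}

The set $\mathcal N$ has density zero and never contains the first epoch. It reflects the freedom of a procedure to spend its false-alarm probability on a few chosen epochs. In the sense of Theorem~\ref{th:minimax}, we obtain the following conclusions.

\paragraph{Bounded correlation.}
For constant $\ell\in[1,\infty]$ the two bounds agree, with constants free of $\ell$. The minimax delay has order
\[
\delta^{-2}(L+L^2/\ell).
\]
Taking $m=\lfloor N/2\rfloor$ shows that, for fixed finite $\ell$, the order of \eqref{eq:boundary} is necessary for detection within $N/2$ steps.

\paragraph{Mixing without a rate.}
The stopping time $\tau_n$ has delay $O_p(L^2/\delta^2)$. Conversely, take any sequences with $L\to\infty$ and $m=o(L^2/\delta^2)$. One can choose $\ell$ tending to infinity so slowly that $\ell(12m)\,m\delta^2=o(L^2)$, and then \eqref{eq:lower} eventually holds. So the order $L^2/\delta^2$ cannot be improved.

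\paragraph{Prescribed rates and small changes.}
Suppose $\ell(g^2)=O(\ell(g))$, which covers polynomial and logarithmic mixing rates. If $\delta\le L^{-5}$, the arguments of $\ell$ in the upper and lower bound are at least $\lfloor\delta^{-1}\rfloor$ and at most $\delta^{-3}$, respectively. The minimax delay therefore has order $\delta^{-2}\{L+L^2/\bar\ell(1/\delta)\}$. The stopping time $\tau_n$ attains it without knowing the rate whenever $\Lambda^2=O(L)$, in particular when $k^*=O(n)$.

\paragraph{Prescribed rates and fixed changes.}
If $\ell(g)=o(g)$ and $\delta$ is fixed, then \eqref{eq:lower} eventually holds for every $m=O(\log N)$. So no subexponential rate permits a logarithmic delay. Under $\rho(g)\le e^{-1}g^{-a}$, the delay is at least of order $\log^2N/\log\log N$, however large $a$ is. For $a>1$, these series satisfy the mixing conditions of \citet{zks}.

\section{Conclusion}\label{sec:conc}

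Under interlaced mixing, sums have exponential tails and in general no lighter ones. As a result, the optimal delay is a squared logarithm, and the boundary for late changes carries a full iterated logarithm. One distance-based procedure attains both. This settles, at the level of rates and over all stopping times, the questions on late changes and on delay raised by \citet{zks}, for the class of all interlaced $\rho$-mixing series.

Two limitations remain. The calibration of $\tau_n$ is conservative and its constants are chosen to keep the proofs short, so it needs a long historical sample and we make no claim about moderate sample sizes. Also, for fixed changes under a prescribed mixing rate our bounds do not match. The gap is a factor $\log\log k^*$ for polynomial rates, and we do not know whether exponential rates permit a logarithmic delay.

\appendix
\section*{Supplementary Material}

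\section{Proofs of Theorem \ref{th:moment}(a) and Lemma \ref{lem:runs}}

Splitting the index set at random goes back to \citet{bradley92} and \citet{bryc}. We apply the correlation bound to nonlinear functions of the two half sums. Step~1 follows the passage from a Poincar\'e inequality to moment bounds in \citet{gromov} and \citet{aida}. For independent summands, inequalities of the form \eqref{eq:moment} are due to \citet{acosta}.

Unless it is declared fixed, $A$ is a uniformly distributed subset of $[m]$, independent of the data. We write $\E_*$, $\Pb_*$ and $\var_*$ for operations over $A$ with the data held fixed.

\begin{lemma}\label{lem:split}
Let $Y_1,\dots,Y_m$ have interlaced correlation at most $\rho$. For each fixed $A$, let $G_A\ge0$ be a square-integrable function of $(Y_i)_{i\in A}$ with $\Pb(G_A>0)\le q$. Then $\E G_AG_{A^c}\le(\rho+q)\E G_A^2$.
\end{lemma}

\begin{proof}
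For fixed $A$, Cauchy--Schwarz gives $\E G_A\le\sqrt q\,|G_A|_2$. Hence
\[
\E G_AG_{A^c}\le(q+\rho)|G_A|_2|G_{A^c}|_2\le\tfrac12(q+\rho)(\E G_A^2+\E G_{A^c}^2).
\]
Now average over $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moment}(a)]
We may assume that $\sigma=|V^{1/2}|_p$ is finite. Put $F_A=\|S_A\|$ and $\mu=\E_*F_A$. Adding or removing the index $i$ changes $F_A$ by at most $\|Y_i\|$. The bounded-differences inequalities \citep[Chapters 3 and 6]{blm} give, for all real $\lambda$,
\begin{equation}\label{eq:cube}
\E_*e^{\lambda(F_A-\mu)}\le e^{\lambda^2V/8},\qquad \var_*F_A\le V/4,\qquad \E_*|F_A-\mu|^p\le(pV)^{p/2}.
\end{equation}
For a number $z\ge0$ chosen below, let $G_A=(F_A-z)_+^{p/2}$ and $\kappa^p=\E G_A^2$. Since $\|S\|\le F_A+F_{A^c}$,
\begin{equation}\label{eq:reduce}
|S|_p\le2z+2\kappa.
\end{equation}

\emph{Step 1: the case $\min(\ell,p)\le6$.}
Take $z=2M/(1-\rho)$. By Markov's inequality, Lemma~\ref{lem:split} applies with $q=(1-\rho)/2$. Using also the Efron--Stein inequality over $A$,
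\[
\frac{1-\rho}2\,\kappa^p\le\frac12\E(G_A-G_{A^c})^2\le2\E\var_*G_A\le\E\sum_i(G_A-G_{A\triangle\{i\}})_+^2 .
\]
The function $(\cdot-z)_+^{p/2}$ is convex and nondecreasing, so the right side is at most $\frac{p^2}4\E\{(F_A-z)_+^{p-2}V\}$. By H\"older's inequality this is at most $\frac{p^2}4\kappa^{p-2}\sigma^2$. Thus $\kappa\le p\sigma/\sqrt{1-\rho}\le(p+p/\sqrt\ell)\sigma$. In the present case $p\le\sqrt6(\sqrt p+p/\sqrt\ell)$, and \eqref{eq:reduce} gives the claim.

In the remaining case we replace $\ell$ by $\min(\ell,p)$, which increases the right side of \eqref{eq:moment} by at most a constant factor. So let $6\le\ell\le p$ and $\rho=e^{-\ell}$.

\emph{Step 2: a quantile of order $\rho$.}
Put $a=2e\sqrt p\,\sigma$. By \eqref{eq:cube}, $|F_A-F_{A^c}|_p\le2\sqrt p\,\sigma$, so $\Pb(|F_A-F_{A^c}|>a)\le e^{-p}\le\rho$. For fixed $A$ we have $\Pb(F_{A^c}>2M)\le1/2$. The correlation bound for indicators, averaged over $A$, now gives
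\[
\Pb(F_A>2M+a)\le\rho+\Pb(F_A>2M+a,\ F_{A^c}>2M)\le2\rho+\tfrac12\Pb(F_A>2M+a).
\]
Hence $\Pb(\|S\|>z)\le8\rho$ for $z=4M+2a$. The argument applies to every subfamily with the same $M$ and $\sigma$ as upper bounds. So $\Pb(F_A>z)\le8\rho$ for every fixed $A$. With this $z$, Lemma~\ref{lem:split} yields
\begin{equation}\label{eq:nine}
\E G_AG_{A^c}\le9e^{-\ell}\kappa^p.
\end{equation}

\emph{Step 3: the tail beyond $z$.}
Put $u=\mu-z$, and suppose first that $u>8p\sqrt{V/\ell}$. Since $(F_A-z)_+\le u\exp\{(F_A-\mu)/u\}$, \eqref{eq:cube} gives $\E_*G_A^2\le u^pe^{\ell/512}$. By Chebyshev's inequality, both $F_A$ and $F_{A^c}$ are at least $\mu-\sqrt V$ with $\Pb_*$-probability at least $1/2$. Therefore
\[
\E_*G_AG_{A^c}\ge\tfrac12u^p\Big(1-\frac{\sqrt\ell}{8p}\Big)^p\ge\tfrac12u^pe^{-\sqrt\ell/4}\ge\tfrac12e^{-\ell/3}\E_*G_A^2 .
\]
If instead $u\le8p\sqrt{V/\ell}$, then \eqref{eq:cube} and $\ell\le p$ give $\E_*G_A^2\le(9p\sqrt{V/\ell})^p$. Combining the two cases with \eqref{eq:nine},
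\[
\kappa^p\le18e^{-2\ell/3}\kappa^p+(9p\sigma/\sqrt\ell)^p .
\]
As $18e^{-4}<1/2$, we get $\kappa\le18p\sigma/\sqrt\ell$. Insert this in \eqref{eq:reduce}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:runs}]
Let $J_A$ be the sum of the indicators with index in $A$. Put $\lambda=4/\sqrt s$ and $G_A=e^{\lambda J_A}\id\{J_A\ge s\}$. Given the data, $J_A$ is binomial with parameters $J$ and $1/2$, so
\[
\E_*G_A^2\le e^{\lambda J}(\cosh\lambda)^{5s}\id\{J\ge s\}\le e^{40}e^{\lambda J}\id\{J\ge s\}.
\]
If $J\ge3s$, then $\Pb_*(|J_A-J/2|>J/6)\le9/J\le1/2$, and hence $\E_*G_AG_{A^c}\ge e^{\lambda J}/2$. Lemma~\ref{lem:split} with $q=\Pb(J\ge s)$ gives
\[
\tfrac12\E[e^{\lambda J};J\ge3s]\le\tfrac14\E[e^{\lambda J};J\ge s].
\]
It follows that
\[
e^{4\lambda s}\Pb(J\ge4s)\le\E[e^{\lambda J};J\ge3s]\le\E[e^{\lambda J};s\le J<3s]\le e^{3\lambda s}\Pb(J\ge s).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:null}}

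The series may vary with $n$ within $\M(\ell)$. Let $\mathcal E_{\nu j}$ be the event that $(\nu,j)$ is active and raises an alarm. By \eqref{eq:w}, $3wR\le N-2w$, so every monitored frame is disjoint from the reference frames. The scores of any collection of disjoint frames are identically distributed. They use distinct blocks, more than $b$ apart, so their interlaced correlation is at most $\rho(b)$. This tends to zero uniformly over active pairs.

\emph{Step 1: a summable bound.}
We claim that there is an absolute $\rho_0>0$ such that
\begin{equation}\label{eq:dom}
\Pb(\mathcal E_{\nu j})\le Ce^{-2\sqrt s}\le C(\nu j)^{-2}\qquad\text{if }\rho(b)\le\rho_0 .
\end{equation}
Write $y=\sqrt s$. We may assume that $y$ exceeds a large absolute constant. For every $x$,
\begin{equation}\label{eq:union}
\Pb(\mathcal E_{\nu j})\le\Pb(W_{\nu j}<x)+9R\,\Pb(D^->x).
\end{equation}

Suppose $R\le e^{3y}$, and let $x$ be a median of one score. Let $J$ count the scores of one frame that are at least $x$, or those that exceed $x$. By \eqref{eq:moment} and \eqref{eq:bradley},
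\[
|J-\E J|_{5y}\le Cy\big\{\sqrt y+y/\sqrt{\log(1/\rho_0)}\big\}\le s/e
\]
for large $y$ and small $\rho_0$. Thus $\Pb(|J-\E J|\ge s)\le e^{-5y}$. Each of the events $\{D^+<x\}$ and $\{D^->x\}$ forces a deviation of at least $3s/2$ in one of the two counts. So \eqref{eq:union} is at most $10Re^{-5y}\le10e^{-2y}$.

Suppose $R>e^{3y}$. Put $q=e^{2y}/R\le e^{-y}$ and choose $x$ with $\Pb(D^+>x)\le q\le\Pb(D^+\ge x)$. The number of reference frames with $D^+\ge x$ has mean at least $e^{2y}$. By \eqref{eq:bradley}, its variance is at most three times its mean. Hence $\Pb(W_{\nu j}<x)\le3e^{-2y}$. Lemma~\ref{lem:runs}, applied to the indicators of $\{D_l>x\}$, gives $\Pb(D^->x)\le e^{-4y}q$. So \eqref{eq:union} is at most $12e^{-2y}$, which proves \eqref{eq:dom}.

\emph{Step 2: the limit for a fixed pair.}
Fix $(\nu,j)$ and $i\in[9R]$. Then $s$ and $R$ do not depend on $n$. Consider the scores of the reference frames and of the $i$th monitored frame. By the randomized probability integral transform, they are the images of uniform variables under one nondecreasing map. The joint distribution function of these uniforms is the expectation of a product of $[0,1]$-valued functions of single scores. It therefore differs from the product of its marginals by at most $5s(R+1)\rho(b)\to0$. An alarm in the $i$th frame implies the same strict inequality among the uniforms. So the upper limit of its probability is at most the probability $\pi$ of that inequality for independent uniform scores.

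For such scores, $1-D^+$ and $1-D^-$ have the distributions $\mathrm{Beta}(s,4s+1)$ and $\mathrm{Beta}(4s,s+1)$. The ratio of the second density to the first is $4\{t/(1-t)\}^{3s}$, which is at most $4e^{-s/2}$ for $t\le0.44$. By Hoeffding's inequality, $\Pb(D^+<0.56)\le e^{-s/2}$. An independent copy of $D^+$ beats the record with probability $1/(R+1)$. Splitting according to whether $D^-\ge0.56$,
\[
\pi\le\frac{4e^{-s/2}}{R+1}+e^{-sR/2}\le\frac{5e^{-s/2}}R .
\]
Thus $\limsup_n\Pb(\mathcal E_{\nu j})\le45e^{-s/2}$. By \eqref{eq:dom} and the reverse Fatou lemma,
\[
\limsup_n\Pb(\tau_n<\infty)\le\frac{45\gamma}{17e^2}\sum_{\nu,j\ge1}(\nu j)^{-2}\le\gamma .
\]
\hfill$\square$

\section{Proofs of Theorems \ref{th:delay} and \ref{th:minimax}(a)}

In this section, constants may depend on $g_0$. After Lemma~\ref{lem:segment} they may also depend on $\gamma$ and $\beta$.

\begin{lemma}\label{lem:segment}
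Let $\hat P_1,\dots,\hat P_K$ be the empirical distributions on $K$ disjoint intervals of length $b$ of a series in $\M(\ell)$ with marginal $P$. Put $m=Kb$ and $\Xi=K^{-1}\sum_l\|\hat P_l-P\|$. For $p\ge2$,
\[
|\Xi|_p\le C\big\{\eta(b)+(\sqrt p+p/\sqrt\lambda)/\sqrt m\big\}.
\]
In case (K), $\eta(b)=b^{-1/2}$ and $\lambda=\bar\ell(\min\{b,m/p^6\})$. In case (W), $\lambda=\ell(g_0)$, and $\eta$ is a function that depends only on $P$ and $g_0$ and tends to zero.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:mean}
\E\Big\|\sum_{t\in I}(\varepsilon_{X_t}-P)\Big\|\le Cb\,\eta(b)\qquad\text{if }|I|\le b.
\end{equation}
In case (K), split $I$ into residue classes modulo $g_0$ and use \eqref{eq:bradley}. In case (W), fix $a>0$ and choose disjoint Borel sets $B_1,\dots,B_r$ of diameter at most $a$ with total $P$-mass at least $1-a$. The norm is a supremum over $1$-Lipschitz functions bounded by one. Approximate such a function by a constant on each $B_i$ and by zero elsewhere, and apply \eqref{eq:bradley} to the indicators of the $B_i$ in the same way. This bounds the left side of \eqref{eq:mean} by $Cr\sqrt b+4ab$. As $a$ is arbitrary, \eqref{eq:mean} follows.

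Give $K$-tuples of signed measures the sum of the norms. For $t$ in the $l$th interval, let $Y_t$ have entry $\varepsilon_{X_t}-P$ in position $l$ and zeros elsewhere. Then $m\Xi=\|\sum_tY_t\|$. By \eqref{eq:mean}, every partial sum has expected norm at most $Cm\,\eta(b)$. Apply Theorem~\ref{th:moment}(a) to each residue class modulo $g_0$, with $V\le4m$. This proves the lemma with $\lambda=\ell(g_0)$.

It remains to treat case (K) with $g=\lfloor\min\{b,m/p^6\}\rfloor\ge g_0$. Cut each interval into pieces with lengths in $[g,2g)$. Let $Z_1,\dots,Z_r$, $r\le m/g$, be the sums of the $Y_t$ over the pieces, in time order. The odd-numbered $Z_i$ have interlaced correlation at most $e^{-\ell(g)}$, and so do the even-numbered ones. The part already proved gives $|Z_i|_2\le C\sqrt g$ and $|Z_i|_{2p}\le Cp\sqrt g$. Let $V$ be the sum of $\|Z_i\|^2$ over one parity class. Apply \eqref{eq:moment} and \eqref{eq:bradley} to the real variables $\|Z_i\|^2-\E\|Z_i\|^2$, and use Minkowski's inequality in $L^{p/2}$:
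\[
|V|_p\le Crg+Cp\sqrt r\,p^2g\le Cm+Cp^3\sqrt{mg}\le Cm .
\]
Theorem~\ref{th:moment}(a) for the two parity classes now gives the claim with $\lambda=\ell(g)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:delay}]
Let $\nu$ be the epoch with $N\le k^*<2N$. Then $\log\nu\le1+\Lambda$. Let $B$ be a large constant, on which the constants $C$ below do not depend, and assume $k^*\ge4BT$. Choose $j\ge1$ with $BT\le N/2^j<2BT$. Then $R\le k^*\delta^2$, so $\log R\le L$ and
\[
s\le C(1+\log^2L+\Lambda^2)\le C\delta^2T .
\]
For large $B$ this gives $b\ge BT/(80s)\ge B/(C\delta^2)$.

The pair $(\nu,j)$ is active. This is clear if $\delta^{-2}\ge\sqrt{\log n}$. Otherwise $k^*\delta^2\ge\sqrt{k^*}$, so $L\ge\frac12\log k^*$, $\Lambda\le\log(2L)$ and $s\le C\sqrt L$. Since $T\ge L/4$, we get $b\ge B\sqrt L/C\ge\sqrt{\log n}$.

Put $i=\lceil(k^*-N)/w\rceil+1$ and $k=N+iw$. By \eqref{eq:w}, $i\le8R+2\le9R$ and $BT/8\le w\le BT/2$. Also $k-2w<k^*\le k-w$. So the first segment of this frame precedes the change, its third segment follows it, and $k\le k^*+BT$.

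Consider these two segments and the $2R$ outer segments of the reference frames. Each lies within one regime. For each, form $\Xi$ from its $5s$ blocks and the marginal of that regime, so that $m=w/2\ge BT/16$. Let $p=2+\log\{(2R+2)/\beta\}\le CL$. For large $B$ we have $\min\{b,m/p^6\}\ge\delta^{-2}L^{-5}$. In both cases, Lemma~\ref{lem:segment} gives
\[
|\Xi|_p\le C\eta(b)+C\delta/\sqrt B .
\]
In case (K) this is at most $\delta/(25e)$ for large $B$. In case (W) the same is true once $n\ge n_0(P,Q,g_0)$, because $b\ge\sqrt{\log n}$. By Markov's inequality, with probability at least $1-\beta$ all $2R+2$ segments have $\Xi\le\delta/25$.

On this event, the scores of each reference frame have average at most $2\delta/25$. The $s$th largest of $5s$ nonnegative numbers is at most five times their average, so $W_{\nu j}\le2\delta/5$. In the frame ending at $k$ we have $D_l(k)\ge\delta-e_l$, where the errors $e_l\ge0$ have average at most $2\delta/25$. At least $4s$ of the $e_l$ are at most $2\delta/5$. Hence $D^-(k)\ge3\delta/5>W_{\nu j}$ and $\tau_n\le k$.
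\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}(a)]
Let $m$ be a power of two and $i\ge3$ an integer with $im>n$. Let $\nu$ be the epoch with $N_\nu\le im<2N_\nu$, and put
\[
p=\log(8i^2\nu^2/\gamma),\qquad \kappa=C_1\Big\{\sqrt p+p\big/\sqrt{\bar\ell(m/p^6)}\Big\}\Big/\sqrt m .
\]
By Lemma~\ref{lem:segment} with $K=1$, we can fix $C_1$ so that the empirical distribution of $m$ consecutive observations from one regime is within $\kappa$ of the marginal with probability at least $1-e^{-p}$. Raise an alarm at time $im$ if the empirical distributions on $((i-3)m,(i-2)m]$ and $((i-1)m,im]$ are more than $2\kappa$ apart. Each pair $(i,\nu)$ corresponds to at most one $m$. So the false-alarm probability is at most $\sum_{i,\nu}\gamma/(4i^2\nu^2)\le\gamma$.

Under the alternative, let $B$ be large and $k^*\ge4BT_0$. Take $m\in[BT_0,2BT_0)$ and $i=\lceil k^*/m\rceil+1$. The two windows lie on opposite sides of the change, and $im\le k^*+2m$. As above, $p\le CL$ and $m/p^6\ge\delta^{-2}L^{-5}$, so $\kappa\le C\delta/\sqrt B\le\delta/4$. By \eqref{eq:bradley}, both empirical distributions are within $\delta/8$ of their marginals with probability at least $1-C/B\ge1-\beta$. In that case there is an alarm by time $im$.
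\end{proof}

\section{Proofs of Theorems \ref{th:minimax}(b) and \ref{th:moment}(b)}

We hide bursts of all lengths in Gaussian noise. Their amplitudes are exponential, with a mean below the noise level. A large burst can therefore always be mistaken for a slightly smaller and much more likely one, which keeps all correlations small. Yet large bursts occur often enough to imitate a change. Burst locations are selected by the thinning of \citet{matern}, and the final change-of-measure argument follows the approach of \citet{lai}.

\paragraph{Construction.}
For $j\ge1$ put $m_j=2^j$, $H_j=2\ell(6m_j)$ and $a_j=1/(15\sqrt{H_j})$. Omit the scales with $H_j=\infty$. Let $\xi_{j,u}$, $u\in\Z$, be standard exponential variables and $Z_t$, $t\in\Z$, standard normal variables, all independent. Define
\begin{gather*}
\psi_{j,u}=(2m_j)^{-1/2}\big(\id_{(u,u+m_j]}-\id_{(u+m_j,u+2m_j]}\big),\qquad
M_{j,u}=\max_{0<|v-u|<2m_j}\xi_{j,v},\\
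c_{j,u}=(\xi_{j,u}-M_{j,u}-H_j)_+,\qquad
\theta=\sum_{j,u}a_jc_{j,u}\psi_{j,u},\qquad U_t=\theta_t+Z_t .
\end{gather*}
The $\psi_{j,u}$ are unit vectors for the Euclidean inner product of sequences. Call $(j,u)$ a \emph{peak} if $\xi_{j,u}>M_{j,u}$. Two peaks of scale $j$ are at least $2m_j$ apart, so their vectors have disjoint supports. By symmetry and lack of memory, $\E c_{j,u}=e^{-H_j}/(4m_j-1)$. Hence the series for $\theta_t$ converges in $L^1$, with $\E|\theta_t|\le\sum_ja_j(2m_j)^{-1/2}\le2/15$. The sequence $\{U_t\}$ is strictly stationary.

\begin{lemma}\label{lem:mixing}
The sequence $\{U_t\}$ satisfies $\rho(g)\le e^{-\ell(g)}$ for all $g\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a Bessel inequality.}
Fix $\xi$ and a peak $(j,u)$. For $j'<j$, the vector of a peak of scale $j'$ is orthogonal to $\psi_{j,u}$ unless its support straddles one of the three jumps of $\psi_{j,u}$. For $j'>j$, at most two peaks of scale $j'$ have supports meeting that of $\psi_{j,u}$. Each such inner product is at most $2^{-|j-j'|/2}$ in absolute value. The Gram matrix of the peak vectors therefore has absolute row sums at most $1+5\sum_{i\ge1}2^{-i/2}<14$.

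Put $\zeta_{j,u}=\langle Z,\psi_{j,u}\rangle$, and let $h_{j,u}(\zeta_{j,u})$ be any centered functions with unit variance. The correlation between functions of two jointly normal variables is at most the absolute correlation of the variables \citep{gebelein}. So the Gram matrix of these functions also has absolute row sums, and hence operator norm, at most $14$. Writing $\E_Z$ for expectation over $Z$, we obtain for every square-integrable $G$
\begin{equation}\label{eq:bessel}
\sum_{\text{peaks}}\big\{\E_Z\,G(Z)h_{j,u}(\zeta_{j,u})\big\}^2\le14\,\E_ZG(Z)^2 .
\end{equation}

\emph{Step 2: reduction to a variance bound.}
Let $\xi^+$ collect the variables of the scales with $6m_j>g$. The contribution of scale $j$ to $\theta_t$ depends only on $\xi_{j,v}$ with $t-4m_j<v<t+2m_j$. So if $\operatorname{dist}(I,J)\ge g$, the vectors $U_I$ and $U_J$ are conditionally independent given $\xi^+$. By Cauchy--Schwarz and approximation in $L^2$, it suffices to show that
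\begin{equation}\label{eq:goal}
\var\E[f(U)\mid\xi^+]\le e^{-\ell(g)}\,\E f(U)^2
\end{equation}
for every bounded measurable $f$ of finitely many coordinates.

The function $\Phi(y)=\E f(y+Z)$ is smooth with bounded gradient. Put $\Gamma_{j,u}=\langle\nabla\Phi(\theta),\psi_{j,u}\rangle$. The standard exponential law satisfies the Poincar\'e inequality $\var h\le4\E(h')^2$ \citep{bobkov}. Together with Jensen's inequality and the Efron--Stein inequality for countably many independent variables, this gives
\[
\var\E[f(U)\mid\xi^+]\le4\sum_{j:6m_j>g}\sum_v\E\Big\{\frac{\partial\Phi(\theta)}{\partial\xi_{j,v}}\Big\}^2 .
\]
Almost surely, a positive $c_{j,u}$ has exactly two nonzero partial derivatives, equal to $1$ and $-1$, and a vanishing one has none. Each $v$ is at distance less than $2m_j$ from at most two peaks of scale $j$. Therefore
\begin{equation}\label{eq:poincare}
\var\E[f(U)\mid\xi^+]\le16\sum_{j:6m_j>g}a_j^2\sum_u\E[\Gamma_{j,u}^2;\,c_{j,u}>0].
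\end{equation}

\emph{Step 3: lowering one peak.}
Let $\tilde\Gamma_{j,u}$ be the value of $\Gamma_{j,u}$ after $H_j$ is added to $\xi_{j,u}$. By lack of memory,
\[
\E[\Gamma_{j,u}^2;\,c_{j,u}>0]=e^{-H_j}\,\E[\tilde\Gamma_{j,u}^2;\,(j,u)\text{ is a peak}].
\]
Raising a peak changes no coefficient but its own. So $\theta$ becomes $\theta+r\psi_{j,u}$, where $r$ depends only on $\xi$ and $0\le r\le a_jH_j$. Differentiating the Gaussian shift formula in $r$ gives
\[
\tilde\Gamma_{j,u}=\E_Z\big[f(\theta+Z)\,(\zeta_{j,u}-r)e^{r\zeta_{j,u}-r^2/2}\big].
\]
The function of $\zeta_{j,u}$ in this formula is centered, with variance $(1+r^2)e^{r^2}\le e^{2r^2}\le e^{H_j/2}$. By \eqref{eq:bessel} and $a_j^2\le1/225$, the right side of \eqref{eq:poincare} is at most
\[
\frac{16\cdot14}{225}\sup_{j:6m_j>g}e^{-H_j/2}\;\E f(U)^2\le e^{-\ell(g)}\,\E f(U)^2 .
\]
This proves \eqref{eq:goal}.
\end{proof}

For $\Delta\in[0,1]$, let $X_t^\Delta=x_1$ if $U_t+\Delta>0$ and $X_t^\Delta=x_0$ otherwise. We take $X^0$ as the pre-change series and $X^\Delta$ as the post-change series. The pair is an instantaneous function of $U$, so it inherits Lemma~\ref{lem:mixing}. The change has size $\delta_0\Pb(-\Delta<U_0\le0)$, and with $\varphi$ the standard normal density,
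\begin{equation}\label{eq:size}
\Pb(-\Delta<U_0\le0)\ge\Delta\,\varphi(2)\,\Pb(|\theta_0|\le1)\ge\Delta/25 .
\end{equation}
By continuity, each $\delta\le\delta_0/25$ is the size of the change for some $\Delta\le25\delta/\delta_0$. For $k\in\Z\cup\{\infty\}$, let $\Pb_k$ be the law of the observations generated from $U_t+\Delta\id\{t>k\}$.

\begin{lemma}\label{lem:change}
Let $m=2^j$ with $j\ge1$, and put $x=\Delta\sqrt m$. For $k$ in a finite set of integers, let $E_k$ be an event determined by the observations up to time $k+m$. Suppose $E_k\cap E_{k'}=\emptyset$ whenever $|k-k'|\ge m$. Then
\[
\sum_k\Big\{\Pb_k(E_k)-\frac14\Big\}\le Cm\exp\Big[C\min\big\{x^2,x\sqrt{\ell(6m)}\big\}\Big]\,\Pb_\infty\Big(\bigcup_kE_k\Big).
\]
\end{lemma}

\begin{proof}
We drop the index $j$. Suppose first that $H>x^2$, which includes $H=\infty$. Given $\theta$, the log-likelihood ratio for shifting $U$ by $\Delta$ on $(k,k+m]$ is normal with mean $x^2/2$ and variance $x^2$ under the shifted law. Hence $\Pb_k(E_k)\le\frac14+e^{x^2/2+2x}\Pb_\infty(E_k)$. At most $m$ of the events occur together, and the claim follows.

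Now let $H\le x^2$ and put $h=\Delta\sqrt{2m}/a=15x\sqrt{2H}$. Obtain $\xi'$ from $\xi$ by adding $M_k+H+h$ to the single variable $\xi_k$ of scale $j$. Then
\[
\theta(\xi')=\theta(\xi)+ah\psi_k+\mathcal R,\qquad \mathcal R=a\xi_k\psi_k-a\sum_{|u-k|<2m}c_u(\xi)\psi_u ,
\]
and the Euclidean norm of $\mathcal R$ has expectation at most $2a\le2/15$. Up to time $k+m$, the sequence $ah\psi_k$ equals $\Delta\id\{t>k\}$. Two Gaussian laws with identity covariance are within half the distance between their means in total variation. So the probability of $E_k$ for observations built from $\theta(\xi')+Z$ is at least $\Pb_k(E_k)-1/15$.

The law of $\xi'$ has density $e^{M_k+H+h}\id\{\xi_k>M_k+H+h\}$ with respect to that of $\xi$. The variable $M_k$ is the same for $\xi$ and $\xi'$, and $\Pb\{M_k>\log(24m)\}\le1/6$. Therefore
\[
\Pb_k(E_k)\le\tfrac1{15}+\tfrac16+24m\,e^{H+h}\,\Pb_\infty\{E_k\text{ occurs and }(j,k)\text{ is a peak}\}.
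\]
The events on the right are disjoint for distinct $k$, because peaks are at least $2m$ apart. Sum over $k$ and use $H+h\le23x\sqrt H\le23x^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minimax}(b)]
Constants may depend on $\delta_0$. Put $\alpha_\nu=\Pb_\infty(N_\nu<\tau\le3N_\nu)$. Each time belongs to at most two of these intervals, so $\sum_\nu\alpha_\nu\le2$. The set $\mathcal N=\{\nu:\alpha_\nu>1/\nu\}$ therefore has the stated properties.

Let $\nu\notin\mathcal N$, and let $m'\ge2$ be a power of two with $m\le m'\le2m\le N$. Apply Lemma~\ref{lem:change} to the events $E_k=\{k<\tau\le k+m'\}$, $N\le k<2N$. Their union has $\Pb_\infty$-probability at most $1/\nu$. Write $\lambda=\ell(12m)\ge\ell(6m')$. By \eqref{eq:lower}, $x^2=m'\Delta^2\le Cc(L+L^2/\lambda)$. Distinguishing $\lambda\ge L$ from $\lambda<L$ gives $\min(x^2,x\sqrt\lambda)\le C\sqrt c\,L$. So for small $c$,
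\[
\frac1N\sum_k\Pb_k(E_k)\le\frac14+\frac{Cm'}{\nu N}e^{L/2}.
\]
Since $\log(eN/n)\le\nu$ and $m'\delta^2\le L^2$,
\[
e^L=(e+N\delta^2)\log(eN/n)\le\frac{\nu N}{m'}(e+L^2).
\]
The average is thus at most $\frac14+C(e+L^2)e^{-L/2}$, which is at most $\frac12$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:moment}(b)]
Use the construction with constant $\ell$. Let $Y_t=\id\{X_t=x_1\}-\Pb(U_0>0)$, which is centered and stationary under $\Pb_\infty$. Put $x=100(\sqrt p+p/\sqrt\ell)$, so that $\min(x^2,x\sqrt\ell)\le Cp$. Let $m\ge x^2$ be a power of two, $\Delta=x/\sqrt{2m}$ and $E=\{\sum_{t=1}^mY_t\ge m\Delta/50\}$.

For $-m<k\le0$, the sum has mean at least $m\Delta/25$ and variance at most $3m/4$ under $\Pb_k$, by \eqref{eq:size} and \eqref{eq:bradley}. Hence $\Pb_k(E)\ge1/2$. Lemma~\ref{lem:change}, with $2m$ in place of $m$ and $E_k=E$ for these $k$, gives $\Pb_\infty(E)\ge e^{-Cp}$. So under $\Pb_\infty$ we have $|S|_p\ge e^{-C}m\Delta/50\ge c(\sqrt p+p/\sqrt\ell)\sqrt m$.
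\end{proof}

\end{document}
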